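\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\title{A Short Proof of the Doubling Inequality at the Boundary
for the Clamped Kirchhoff--Love Plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent \textbf{Abstract.} We give a short proof of the doubling inequality at the boundary, due to Morassi, Rosset and Vessella, for the isotropic Kirchhoff--Love plate's equation with homogeneous Dirichlet conditions. An explicit auxiliary vector field turns the problem into a second order system whose unknowns all vanish on the boundary. This system is handled on the curved domain itself by one Carleman estimate for the Laplacian, which follows from a single divergence identity. The conformal mapping, the reflection of the solution, Hardy's inequality and the fourth order Carleman estimate of the original proof are not needed.

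\section{Introduction} \label{sec:introduction}

The transversal displacement $v$ of a thin isotropic elastic plate with middle plane $\Omega\subset\R^2$ obeys, in the absence of loads, the Kirchhoff--Love equation
\begin{equation}\label{eq:plate}
L(v):=\dv\left(\dv\left(B(1-\nu)D^2v+B\nu\,\Delta v\,I_2\right)\right)=0 \qquad\hbox{in }\Omega,
\end{equation}
with variable \emph{bending stiffness} $B$ and \emph{Poisson's coefficient} $\nu$. Suppose that the plate is clamped, that is $v=\partial v/\partial n=0$, along a portion $\Gamma$ of $\partial\Omega$ containing the origin. The Strong Unique Continuation Property at the Boundary (SUCPB) asserts that a nontrivial solution cannot vanish to infinite order at the origin.

For second order elliptic equations this property is classical \cite{AE}, \cite{KN}, and its quantitative forms yield optimal stability in inverse problems with unknown boundaries \cite{ABRV}. For equation \eqref{eq:plate} it was established by Alessandrini, Rosset and Vessella \cite{ARV}, and then applied to the identification of rigid inclusions in \cite{MRV19}. Morassi, Rosset and Vessella \cite{MRV} strengthened it to the doubling inequality
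\begin{equation}\label{eq:doubling-intro}
\int_{B_{2r}\cap\Omega}v^2\leq K\int_{B_r\cap\Omega}v^2,
\end{equation}
where $K$ does not depend on $r$ and is polynomial in a ratio of two norms of $v$ taken at a fixed scale. Supported plates are treated in \cite{MRSV}.

The proof in \cite{MRV} flattens $\Gamma$ by a conformal map constructed in \cite{ARV}, and extends the solution by a reflection formula containing second derivatives. It then applies a Carleman estimate for $\Delta^2$, and controls the singular terms created by the reflection through Hardy's inequality. Recently Liu, Tian and Yang \cite{LTY} obtained doubling estimates up to the boundary for the clamped problem $\Delta^2u=\lambda u$ in $C^\infty$ domains of any dimension; see also \cite{LT}. They match a microlocal Carleman estimate, in the line of \cite{LRR}, with a second estimate at small scales, which again relies on reflection.

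In this paper we prove the theorem of \cite{MRV} in full (Theorem \ref{theo:main}) by a second order argument. The obstacle to such an argument is that $\Delta v$ satisfies no boundary condition. We therefore replace $\Delta v$ by the vector field
\begin{equation}\label{eq:P-intro}
P=\delta\,\nabla(B\Delta v)+2B\left(\Delta v\,I_2-D^2v\right)\nabla\delta,
\end{equation}
where $\delta$ is a defining function of $\Gamma$. Both $\nabla v$ and $P$ vanish on $\Gamma$, and
\begin{equation}\label{eq:system-intro}
|\Delta(\nabla v)|\leq C\left(|DP|+|D^2v|\right),\qquad
|\Delta P|\leq C\left(|D^3v|+|D^2v|\right).
\end{equation}
A Carleman estimate for the Dirichlet Laplacian with parameter $\tau$ gains a factor $\tau$ on $|DP|^2$ and loses a factor $\tau$ on $|D^3v|^2$. The two factors cancel, and in a small disc the right hand sides of \eqref{eq:system-intro} can be absorbed. The only result that we use without proof is the classical $H^k$ regularity for the Dirichlet problem.

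The new step is the reduction \eqref{eq:P-intro}--\eqref{eq:system-intro}, which we have not found in the literature. The other ingredients have known origins. For a biharmonic function in a half plane, $P=\nabla p+\Delta v\,e_2$, where $p=x_2\Delta v-2\partial_2v$ is harmonic. This belongs to the classical algebra behind Almansi's decomposition \cite{Al} and Duffin's reflection \cite{Du}. The identity in the Appendix is the weighted identity for $\overline\partial$ of Carleman \cite{Ca} and H\"ormander \cite{Ho}, written for a gradient; see \cite{GT} for a related use with Dirichlet conditions. Tilting the weight in the normal direction is a standard device, used also in \cite{LTY}. The balance between gain and loss of $\tau$ is familiar from products of second order operators \cite{CK}. Finally, the idea of obtaining doubling from a term of the Carleman estimate that depends on the inner radius is due to Bakri \cite{Ba}, and our last step, the choice of $\tau$, follows \cite{Ba} and \cite{MRV}. Here that term comes directly from the weight.

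Section \ref{sec:notation} contains the hypotheses and the statement of the theorem. In Section \ref{sec:preliminary} we derive the local estimates (Lemma \ref{lem:local}) and the second order system (Proposition \ref{prop:system}), and we state the Carleman estimate (Proposition \ref{prop:Carleman}). The theorem is proved in Section \ref{sec:doubling}, and the Carleman estimate in the Appendix.

\section{Notation and main result} \label{sec:notation}

We write $x=(x_1,x_2)$ for points of $\R^2$ and $B_r$ for the disc of radius $r$ centered at the origin. The tensor of all derivatives of order $k$ of $v$ is $D^kv$. Tensors carry the Euclidean norm, and a colon denotes the scalar product of matrices. We set $\curl P=\partial_1P_2-\partial_2P_1$.

The hypotheses are those of \cite{MRV}. Given $r_0,M_0>0$ and $\alpha\in(0,1]$, let
\begin{gather*}
\Omega_{r_0}=\left\{x\ :\ |x_1|<r_0,\ g(x_1)<x_2<2M_0r_0\right\},\qquad
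\Gamma_{r_0}=\left\{(x_1,g(x_1))\ :\ |x_1|<r_0\right\},
\end{gather*}
where
\begin{equation}\label{eq:g}
g(0)=g'(0)=0,\qquad \|g\|_{C^{6,\alpha}([-r_0,r_0])}\leq M_0r_0 .
\end{equation}
All $C^k$ and $C^{k,\alpha}$ norms are normalized by $r_0$: derivatives of order $i$ are multiplied by $r_0^i$, and the H\"older seminorm by $r_0^{k+\alpha}$. For a plate of constant thickness $h$ with Lam\'e moduli $\lambda,\mu$,
\begin{equation}\label{eq:B}
B=\frac{h^3}{12}\,\frac{E}{1-\nu^2},\qquad E=\frac{\mu(2\mu+3\lambda)}{\mu+\lambda},\qquad \nu=\frac{\lambda}{2(\mu+\lambda)} .
\end{equation}
For some positive constants $\alpha_0,\gamma_0,\Lambda_0$ we require

\medskip
\emph{i) Strong convexity}:
\begin{equation}\label{eq:convex}
\mu\geq\alpha_0,\qquad 2\mu+3\lambda\geq\gamma_0\qquad\hbox{in }\Omega_{r_0};
\end{equation}

\emph{ii) Regularity}:
\begin{equation}\label{eq:reg}
\|\lambda\|_{C^4(\overline\Omega_{r_0})}\leq\Lambda_0,\qquad \|\mu\|_{C^4(\overline\Omega_{r_0})}\leq\Lambda_0 .
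\end{equation}
Let $v\in H^2(\Omega_{r_0})$ be a weak solution of
\begin{equation}\label{eq:problem}
L(v)=0\quad\hbox{in }\Omega_{r_0},\qquad v=\frac{\partial v}{\partial n}=0\quad\hbox{on }\Gamma_{r_0},
\end{equation}
$n$ being the outer unit normal.

\begin{theo}[{\bf Doubling inequality at the boundary}]\label{theo:main}
Assume \eqref{eq:g}--\eqref{eq:problem}. There is a constant $C>1$, depending only on $\alpha_0$, $\gamma_0$, $\Lambda_0$ and $M_0$, such that for all $0<r<r_0/C$
\begin{equation}\label{eq:doubling}
\int_{B_{2r}\cap\Omega_{r_0}}v^2\leq CN\int_{B_r\cap\Omega_{r_0}}v^2,
\qquad\hbox{where}\quad
N=\frac{\int_{B_{r_0}\cap\Omega_{r_0}}v^2}{\int_{B_{r_0/C}\cap\Omega_{r_0}}v^2}.
\end{equation}
If the denominator of $N$ is zero, so are both integrals in the inequality.
\end{theo}

Since $N\geq1$, this contains the statement of \cite{MRV}, which has $N^k$, for some $k>1$, in place of $N$.

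\section{Preliminary results} \label{sec:preliminary}

From now on $C,C_1,C_2$ denote positive constants depending only on $\alpha_0,\gamma_0,\Lambda_0,M_0$, and $C$ may vary between occurrences. After a dilation and a multiplication of the equation by a constant, we may assume that $r_0=1$ and $h^3=12$. Then
\[
B=\frac{4\mu(\mu+\lambda)}{2\mu+\lambda},\qquad B(1-\nu)=2\mu,\qquad B(1+\nu)=\frac{2\mu(2\mu+3\lambda)}{2\mu+\lambda}.
\]
By \eqref{eq:convex} and \eqref{eq:reg}, these three functions are bounded below by $1/C$ and have $C^4$ norm at most $C$. We write $\Omega=\Omega_1$, $\Gamma=\Gamma_1$, and
\[
G_s=\Omega\cap B_s,\qquad F(s)=\int_{G_s}v^2,\qquad R_0=\min\left\{M_0,\frac1{6M_0}\right\}<\frac12 .
\]
Note that $\partial\Omega\cap B_{2R_0}\subset\Gamma$, and that $|g''|\leq M_0$ and $|g'|\leq1$ on $[-2R_0,2R_0]$.

We recall the classical regularity theorem; see \cite[\S 9]{Ag} and \cite[\S 15]{ADN}.

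\begin{prop}[{\bf Regularity up to the boundary}]\label{prop:regularity}
Let $G=\{x\in B_2: x_2>\gamma(x_1)\}$, where $\gamma\in C^5([-2,2])$, $\gamma(0)=0$ and $|\gamma'|\leq1$. Let $\mathbb{P}\in C^3(\overline G)$ be a fourth order tensor field such that $\mathbb{P}A:A\geq\kappa|A|^2$ for some $\kappa>0$ and all symmetric matrices $A$. If $u\in H^2(G)$ is a weak solution of $\dv(\dv(\mathbb{P}D^2u))=0$, and $u$ and $\nabla u$ vanish on the graph of $\gamma$, then $u\in H^5(G\cap B_1)$ and
\[
\|u\|_{H^5(G\cap B_1)}\leq K\|u\|_{H^2(G\cap B_{3/2})},
\]
where $K$ depends only on $\kappa$ and on bounds for $\|\mathbb{P}\|_{C^3}$ and $\|\gamma\|_{C^5}$.
\end{prop}

\begin{lem}[Caccioppoli and Poincar\'e inequalities]\label{lem:local}
For $0<s\leq R_0$ we have $v\in H^5(G_s)$ and
\begin{gather}
\sum_{k=0}^5s^{2k}\int_{G_s}|D^kv|^2\leq CF(2s),\label{eq:Cacc}\\
F(s/2)\leq s^4\int_{G_s}|D^2v|^2.\label{eq:Poinc}
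\end{gather}
\end{lem}

\begin{proof}
Since $B(1-\nu)|A|^2+B\nu(\operatorname{tr}A)^2\geq B(1-|\nu|)|A|^2$, Proposition \ref{prop:regularity} applies to $u(x)=v(sx)$, uniformly in $s$. Take a cutoff $\zeta\in C_0^\infty(B_2)$ with $0\leq\zeta\leq1$ and $\zeta=1$ in $B_{3/2}$. Let $a,b,c$ be the $L^2(G)$ norms of $\zeta^2D^2u$, $\zeta\nabla u$, $u$. Testing the equation with $\zeta^4u$ gives $a\leq C(b+c)$, while $b^2=-\int_Gu\dv(\zeta^2\nabla u)\leq Cc(a+b)$. Hence $a+b\leq Cc$, and \eqref{eq:Cacc} follows.

The set $\{|x_1|<s/2,\ g(x_1)<x_2<s/2\}$ lies between $G_{s/2}$ and $G_s$. Its vertical sections have length at most $s$, and $v=\partial_2v=0$ at their lower ends. Integrating twice along them gives \eqref{eq:Poinc}.
\end{proof}

The key point of the paper is the next computation. Set
\begin{equation}\label{eq:P}
\delta=x_2-g(x_1),\qquad w=B\Delta v,\qquad T=\Delta v\,I_2-D^2v,\qquad P=\delta\,\nabla w+2B\,T\nabla\delta .
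\end{equation}

\begin{prop}[{\bf Reduction to a second order system}]\label{prop:system}
The fields $\nabla v$ and $P$ belong to $H^2(G_{R_0})$ and vanish on $\Gamma\cap B_{R_0}$. Almost everywhere in $G_{R_0}$,
\begin{align}
|\Delta P|&\leq C\left(|D^3v|+|D^2v|\right),\label{eq:sys1}\\
|\nabla\Delta v|&\leq C\left(|DP|+|D^2v|\right).\label{eq:sys2}
\end{align}
\end{prop}

\begin{proof}
The regularity follows from $v\in H^5(G_{R_0})$, which also shows that $v$ is $C^3$ up to $\Gamma\cap B_{R_0}$. On $\Gamma$ we have $\delta=0$ and $\nabla v=0$. Moreover $\partial_1+g'\partial_2$ is tangent to $\Gamma$, and
\[
T\nabla\delta=(\partial_1+g'\partial_2)\,(-\partial_2v,\ \partial_1v).
\]
Thus $P=0$ on $\Gamma\cap B_{R_0}$.

Let $O_2$ and $O_3$ stand for terms bounded by $C|D^2v|$ and by $C(|D^3v|+|D^2v|)$, respectively. The matrix $T$ is symmetric and $\dv T=0$. Therefore
\[
0=L(v)=\dv\left(\dv(wI_2-2\mu T)\right)=\Delta w-2D^2\mu:T,
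\]
so that $\Delta w=O_2$ and $\nabla\Delta w=O_3$. Since $B\Delta T=\Delta w\,I_2-D^2w+O_3$, we get
\[
\Delta P=\delta\,\nabla\Delta w+2D^2w\,\nabla\delta+2\left(\Delta w\,I_2-D^2w\right)\nabla\delta+O_3=O_3,
\]
which is \eqref{eq:sys1}.

Next, $\dv(T\nabla\delta)=O_2$ and $\curl(D^2v\,\nabla\delta)=O_2$. With $a\wedge b=a_1b_2-a_2b_1$, it follows that
\begin{align*}
\dv P&=\nabla w\cdot\nabla\delta+\delta\,\Delta w+O_2=\nabla w\cdot\nabla\delta+O_2,\\
\curl P&=\nabla\delta\wedge\nabla w+2\,\nabla w\wedge\nabla\delta+O_2=\nabla w\wedge\nabla\delta+O_2 .
\end{align*}
As $|\nabla\delta|\geq1$, these two relations give $|\nabla w|\leq C(|DP|+|D^2v|)$. This implies \eqref{eq:sys2}, because $B\nabla\Delta v=\nabla w+O_2$.
\end{proof}

The last tool is proved in the Appendix.

\begin{prop}[{\bf Carleman estimate}]\label{prop:Carleman}
Let $0<r<R\leq R_0$ and
\begin{equation}\label{eq:weight}
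m(x)=\frac{|x|}{R}+\frac{r}{|x|},\qquad \phi(x)=-\log|x|+m(x)+\frac{x_2}{R}.
\end{equation}
Let $V\in H^2(\Omega)$ vanish on $\Gamma$ and outside a compact subset of $\{r<|x|<R\}$. Then, for all $\tau\geq1$ and $j\in[-2,2]$,
\begin{equation}\label{eq:Carleman}
\int_\Omega m\,|x|^j\left(\frac{\tau}{|x|^2}|\nabla V|^2+\frac1\tau|D^2V|^2\right)e^{\tau\phi}
\leq27\int_\Omega|x|^j\,|\Delta V|^2e^{\tau\phi}.
\end{equation}
\end{prop}

\begin{rem}
For $r\leq|x|\leq R$ we have
\begin{equation}\label{eq:weight-bounds}
\frac{|x|}{R}\leq m\leq2,\qquad |x|^{-\tau}\leq e^{\tau\phi}\leq e^{3\tau}|x|^{-\tau}.
\end{equation}
\end{rem}

\section{Proof of the main theorem} \label{sec:doubling}

\begin{lem}\label{lem:main}
There are $R\in(0,R_0]$ and $C_2\geq e^7$, depending only on $\alpha_0,\gamma_0,\Lambda_0,M_0$, such that, with $\rho=e^{-11}R/2$, for all $0<r\leq\rho$ and $\tau\geq1$
\begin{equation}\label{eq:main}
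16^{-\tau}\frac{F(8r)}{r^{\tau+6}}+e^{11\tau}\frac{F(\rho)}{R^{\tau+6}}
\leq C_2\,e^{4\tau}\left(\frac{F(4r)}{r^{\tau+6}}+\frac{F(1)}{R^{\tau+6}}\right).
\end{equation}
\end{lem}

\begin{proof}
For the moment $R\leq R_0$ is arbitrary. Take $\xi\in C_0^\infty(\{r<|x|<R\})$ with $\xi=1$ for $2r\leq|x|\leq R/2$ and $|D^i\xi|\leq C|x|^{-i}$ for $i=0,1,2$. Let
\[
\mathcal A=\Omega\cap\{2r<|x|<R/2\},\qquad \mathcal Z=\left(\Omega\cap\{r<|x|<R\}\right)\setminus\mathcal A,
\]
and define the finite quantities
\begin{align*}
X&=\int_{\mathcal A}m^2\left(\frac{\tau^2}{|x|^2}|D^2v|^2+|D^3v|^2\right)e^{\tau\phi},\\
J&=\int_{\mathcal Z}\left(m\,|\Delta(\xi\nabla v)|^2+|x|^2|\Delta(\xi P)|^2\right)e^{\tau\phi}.
\end{align*}

By Proposition \ref{prop:system}, we may apply \eqref{eq:Carleman} to the components of $\xi P$ and of $\xi\nabla v$. For $\xi P$ we take $j=2$ and find
\begin{equation}\label{eq:for-P}
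\tau\int_{\mathcal A}m\,|DP|^2e^{\tau\phi}\leq27\int_{\mathcal A}|x|^2|\Delta P|^2e^{\tau\phi}+27J .
\end{equation}
For $\xi\nabla v$ we add the cases $j=1$ and $j=-1$, multiplied by $\tau/R$ and by $\tau r$ respectively. This replaces $|x|^j$ by $\tau m$, and gives
\begin{equation}\label{eq:for-v}
X\leq27\tau\int_{\mathcal A}m\,|\nabla\Delta v|^2e^{\tau\phi}+27\tau J .
\end{equation}
Using \eqref{eq:for-v}, \eqref{eq:sys2}, \eqref{eq:for-P} and \eqref{eq:sys1}, in this order, we obtain
\[
X\leq C\int_{\mathcal A}\left(|x|^2|D^3v|^2+(|x|^2+\tau m)|D^2v|^2\right)e^{\tau\phi}+C\tau J .
\]
In $\mathcal A$ we have $|x|\leq Rm$ and $|x|\leq R\leq1$. Hence
\[
|x|^2\leq R^2m^2,\qquad |x|^2\leq\tau m\leq R^2\,\frac{\tau^2m^2}{|x|^2},
\]
and so $X\leq C_1R^2X+C\tau J$, with $C_1$ independent of $R$, $r$ and $\tau$. We now fix $R=\min\{R_0,(2C_1)^{-1/2}\}$ and conclude that
\begin{equation}\label{eq:absorbed}
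X\leq C\tau J .
\end{equation}

Let us bound $J$ from above. Since $|\delta|\leq2|x|$, the definition of $P$ and the Leibniz rule give
\[
|\Delta(\xi\nabla v)|+|x|\,|\Delta(\xi P)|\leq C\sum_{k=1}^5|x|^{k-3}|D^kv| .
\]
By \eqref{eq:weight-bounds}, and by \eqref{eq:Cacc} with $s=2r$ and with $s=R$,
\begin{equation}\label{eq:J}
J\leq CQ,\qquad\hbox{where}\quad Q=e^{4\tau}\left(\frac{F(4r)}{r^{\tau+6}}+\frac{F(1)}{R^{\tau+6}}\right).
\end{equation}

Next we bound $X$ from below. Let $2r\leq s\leq R/2$ and $\sigma=1/R+r/s^2$. In $\mathcal A\cap B_s$ we have $m/|x|\geq\sigma$ and $e^{\tau\phi}\geq s^{-\tau}$. Thus \eqref{eq:absorbed} and \eqref{eq:J} give
\[
\sigma^2s^{-\tau}\int_{\mathcal A\cap B_s}|D^2v|^2\leq\tau^{-2}X\leq CQ .
\]
The same bound holds for the integral over $G_{2r}$, by \eqref{eq:Cacc}, because $\sigma^2s^{-\tau}\leq r^{-\tau-2}$. Adding the two bounds and using \eqref{eq:Poinc}, we arrive at
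\[
\left(\frac1R+\frac r{s^2}\right)^2s^{-\tau-4}F(s/2)\leq CQ,\qquad 2r\leq s\leq R/2 .
\]
The choices $s=16r$ and $s=e^{-11}R$ bound the two terms on the left of \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}.]
Let $C=\max\{C_2^2,2/\rho\}$. If $F(\rho)=0$, then $F(2r)=0$ for $r<1/C$ and there is nothing to prove. Otherwise set $N_0=F(1)/F(\rho)\geq1$ and define $\tau\geq1$ by
\[
e^{7\tau}=C_2N_0 .
\]
With this choice the terms of \eqref{eq:main} containing $F(\rho)$ and $F(1)$ are equal, and they cancel. Since $16<e^3$, what remains yields
\[
F(8r)\leq C_2\,e^{7\tau}F(4r)=C_2^2N_0F(4r),\qquad 0<r\leq\rho .
\]
By iteration $F(1/C)>0$, and $N=F(1)/F(1/C)\geq N_0$. Replacing $r$ by $r/4$, we obtain \eqref{eq:doubling}.
\end{proof}

\begin{rem}
Of the bounds in \eqref{eq:g} and \eqref{eq:reg}, we have used only those on the $C^5$ norm of $g$ and on the $C^3$ norms of $\lambda$ and $\mu$.
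\end{rem}

\section{Appendix} \label{sec:appendix}

Here subscripts on $V$ and $\psi$ denote partial derivatives. Proposition \ref{prop:Carleman} is a consequence of the following identity.

\begin{lem}\label{lem:identity}
Given real functions $V\in C^3$ and $\psi\in C^2$, set
\begin{gather*}
S=(V_{11}-V_{22},\ 2V_{12}),\qquad W=(\psi_1V_1-\psi_2V_2,\ \psi_1V_2+\psi_2V_1),\\
Y=2\Delta V\,\nabla V-2D^2V\,\nabla V-|\nabla V|^2\nabla\psi .
\end{gather*}
Then
\begin{equation}\label{eq:identity}
e^{-\psi}\dv(e^\psi Y)=|\Delta V|^2-|S+W|^2-\Delta\psi\,|\nabla V|^2 .
\end{equation}
\end{lem}

\begin{proof}
Direct computation gives
\begin{gather}
|S|^2=2|D^2V|^2-|\Delta V|^2,\qquad |W|=|\nabla\psi|\,|\nabla V|,\label{eq:SW}\\
S\cdot W=\left(2D^2V\,\nabla V-\Delta V\,\nabla V\right)\cdot\nabla\psi,\nonumber
\end{gather}
and
\begin{align*}
\dv Y&=2|\Delta V|^2-2|D^2V|^2-2D^2V\,\nabla V\cdot\nabla\psi-\Delta\psi\,|\nabla V|^2,\\
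Y\cdot\nabla\psi&=2\Delta V\,\nabla V\cdot\nabla\psi-2D^2V\,\nabla V\cdot\nabla\psi-|W|^2 .
\end{align*}
The sum of the last two lines is \eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Carleman}.]
By density we may assume that $V$ is $C^3$ up to $\Gamma$ (in the coordinates $(x_1,\delta)$, mollify the odd extension of $V$ with an even kernel). Take $\psi=\tau\phi+j\log|x|$. For $r\leq|x|\leq R$ we have
\[
\nabla\psi=b\,\frac{x}{|x|^2}+\frac\tau R\,e_2,\qquad b=j+\tau\left(\frac{|x|}R-\frac r{|x|}-1\right),\qquad |b|\leq4\tau .
\]
Since $\log|x|$ and $x_2$ are harmonic and $\Delta|x|^{\pm1}=|x|^{\pm1-2}$, it follows that
\begin{equation}\label{eq:psi}
\Delta\psi=\frac{\tau m}{|x|^2},\qquad |\nabla\psi|\leq\frac{5\tau}{|x|}.
\end{equation}

We claim that $Y\cdot n\geq0$ on $\Gamma\cap\{r<|x|<R\}$. There $n=(g',-1)/\sqrt{1+g'^2}$, so that $n\cdot e_2\leq-1/\sqrt2$ and $|x\cdot n|\leq|x_1g'-g|\leq M_0|x|^2/2$. Recalling that $R\leq1/(6M_0)$, we get
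\[
\partial_n\psi\leq2M_0\tau-\frac{\tau}{\sqrt2\,R}\leq-2M_0 .
\]
Let $t$ be a unit tangent vector. Differentiating $V(x_1,g(x_1))=0$ once and twice, we find $\nabla V=(\partial_nV)n$ and $(1+g'^2)\,D^2V\,t\cdot t=-g''V_2$. Therefore
\[
Y\cdot n=2\,\partial_nV\,(D^2V\,t\cdot t)-|\nabla V|^2\partial_n\psi\geq-\left(2M_0+\partial_n\psi\right)|\nabla V|^2\geq0,
\]
as claimed. By \eqref{eq:identity} and the divergence theorem,
\begin{equation}\label{eq:basic}
\int_\Omega\left(|S+W|^2+\Delta\psi\,|\nabla V|^2\right)e^\psi\leq\int_\Omega|\Delta V|^2e^\psi .
\end{equation}

Finally, \eqref{eq:SW} gives $2|D^2V|^2\leq|\Delta V|^2+2|S+W|^2+2|\nabla\psi|^2|\nabla V|^2$. We multiply by $m/(2\tau)\leq1$ and use \eqref{eq:psi} to obtain
\[
\frac{\tau m}{|x|^2}|\nabla V|^2+\frac m\tau|D^2V|^2\leq|\Delta V|^2+2|S+W|^2+26\,\Delta\psi\,|\nabla V|^2 .
\]
Integrating against $e^\psi=|x|^je^{\tau\phi}$ and applying \eqref{eq:basic}, we get \eqref{eq:Carleman}.
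\end{proof}

\end{document}
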